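\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,esint,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\title[Ellipticity of homogenized $p$-Laplace operators]{Ellipticity of homogenized $p$-Laplace operators in Gaussian and Poissonian media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider monotone elliptic equations and systems of $p$-Laplace type with stationary random coefficients. We give conditions on the law of the medium under which the homogenized operator satisfies the same weighted monotonicity and continuity bounds as the original one. The result holds for every $1<p<\infty$ and every dimension $d\ge2$. It covers degenerate and singular operators and needs neither isotropy nor a variational structure. We verify the conditions for two families of models: functions of Gaussian fields, and Poissonian media, including two-phase composites with sharp interfaces.
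\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper shows that in a large family of random media, homogenization of an operator of $p$-Laplace type preserves the full ellipticity on which the regularity theory of such operators is built.

The equations in question have the form
\begin{equation}\label{eq:pde}
-\dv a(x/\delta,\nabla u_\delta)=f,
\end{equation}
where $u_\delta$ maps a domain in $\R^d$ to $\R^N$, the law of $a$ is stationary and ergodic in the first variable, and $\delta$ is small. The model case is $a(x,\xi)=\beta(x)|\xi|^{p-2}\xi$. More generally, fix $1<p<\infty$ and $\mu\ge0$. For $\Lambda\ge1$, let $\M(\Lambda)$ be the class of maps $a:\R^{N\times d}\to\R^{N\times d}$ such that $a(0)=0$ and, for all $\xi\ne\eta$,
\begin{align}
(a(\xi)-a(\eta))\cdot(\xi-\eta)&\ge\Lambda^{-1}(\mu+|\xi|+|\eta|)^{p-2}|\xi-\eta|^2,\label{eq:mon}\\
|a(\xi)-a(\eta)|&\le\Lambda(\mu+|\xi|+|\eta|)^{p-2}|\xi-\eta|.\label{eq:lip}
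\end{align}
Condition \eqref{eq:mon} is called strong monotonicity. If $a(x,\cdot)\in\M(\Lambda)$ for all $x$, then solutions of \eqref{eq:pde} converge, as $\delta\to0$, to solutions of a deterministic equation $-\dv\bar a(\nabla u)=f$. For this classical theory, see \cite{DM86,FM87,CDD90} and the monographs \cite{JKO94,Pan97}.

It is natural to ask whether $\bar a\in\M(\bar\Lambda)$ for some $\bar\Lambda$. For $p=2$ this is easy. For $p\ne2$, the standard argument recovers only one of the two inequalities: \eqref{eq:lip} if $p>2$, and \eqref{eq:mon} if $p<2$. The other survives with the weight $(\mu+|\xi-\eta|)^{p-2}$ in place of $(\mu+|\xi|+|\eta|)^{p-2}$. This is a real loss. When $\mu=0$ and $p>2$, for instance, the weaker bounds allow the linearization of $\bar a$ to degenerate at nonzero $\xi$, and the classical theory of H\"older continuity of the gradient no longer applies.

The difficulty comes from the corrector $\phi_\xi$. The linearization of the cell problem has coefficients of size $(\mu+|\xi+\nabla\phi_\xi|)^{p-2}$. For $p>2$, the region where $\xi+\nabla\phi_\xi$ is small could act as an insulating barrier, and for $p<2$ as a short circuit. Little is known about the geometry of this region.

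The question is discussed in \cite[Section~7]{CDD90}, \cite[pp.~398--399]{CS04}, \cite{CG23} and \cite{KS25}. The last two papers doubt that the answer is positive for general media. Clozeau and Gloria \cite[Section~2.3]{CG23} obtain strong monotonicity of $\bar a$ for $p\ge2$ in two special situations: statistically isotropic coefficients, and periodic coefficients subject to a condition on the critical set of the corrector. Wang, Xu and Zhao \cite{WXZ18} assume it. Wolf \cite{Wol22} assumes a pointwise lower bound on $|\xi+\nabla\phi_\xi|$ and verifies it for laminates. Nguemfouo \cite{Ngu26} derives strong monotonicity from a negative moment of $|\xi+\nabla\phi_\xi|$, again verified for laminates. Koch and Sch\"affner \cite{KS25} develop a regularity theory under the weaker bounds. To our knowledge, the question has been open for genuinely multidimensional anisotropic random media, even for smooth scalar functions of a Gaussian field.

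We answer it for media whose law can be sheared in a controlled way. Informally, the result is as follows.

\begin{theorem}\label{thm:informal}
Let $d\ge2$, $N\ge1$, $1<p<\infty$ and $\mu\ge0$. Suppose that $a(x,\cdot)\in\M(\Lambda)$ for all $x$ and that the medium satisfies the conditions of Section~\ref{sec:general}. Then $\bar a\in\M(\bar\Lambda)$ for some $\bar\Lambda<\infty$. These conditions hold for the Gaussian media of Section~\ref{sec:gauss} and the Poissonian media of Section~\ref{sec:poisson}.
\end{theorem}

\begin{remark}
We also show that the linearized weight produces neither barriers nor short circuits (Theorem~\ref{thm:weight}). For $N=1$, it follows from the main result that solutions of $\dv\bar a(\nabla u)=0$ have H\"older continuous gradients (Corollary~\ref{cor:holder}).
\end{remark}

\begin{remark}
We do not decide the question for arbitrary stationary ergodic media. Our conditions exclude periodic media, and we have not verified them for overlapping inclusions with sharp boundaries.
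\end{remark}

The proof does not examine the critical set. We solve the cell problem in a sheared copy of the environment, which has the same law, and pull the gradient and the flux back to the original environment. For a shear of size $\eps$, the resulting fields differ from the original ones by $O(\eps)$ in the natural weighted norms, while their means move by explicit amounts of order $\eps$. After division by $\eps$, these differences are the test fields needed to bound the effective conductivity of the weight.

Comparing an optimal object with its image under a law-preserving shear, at a cost quadratic in the shear, is a technique of Bakhtin and Dow \cite{BD24}. They use it to prove differentiability of limit shapes in continuous first passage percolation, and our conditions \ref{B1} and \ref{B3} are counterparts of their hypotheses. There the technique gives an upper bound on the second differences of a convex function. Here it is applied to the gradient and the flux together, which also yields lower bounds and requires no energy functional.

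\medskip

Section~\ref{sec:general} contains the assumptions, the precise statements, and the derivation of the main theorems from two lemmas. Sections~\ref{sec:gauss} and~\ref{sec:poisson} describe the two families of examples. The remaining results of Section~\ref{sec:general} are proved in Section~\ref{sec:proofs}, and the assumptions are verified for the examples in Sections~\ref{sec:proof-gauss} and~\ref{sec:proof-poisson}.

\section{General assumptions and results}\label{sec:general}

\subsection{The setting and standard homogenization results}\label{sec:setup}

We fix $d\ge2$, $N\ge1$, $1<p<\infty$ and $\mu\ge0$, and write $p'=p/(p-1)$. The space $\R^{N\times d}$ carries the Frobenius inner product. The rows of $\xi\in\R^{N\times d}$ are denoted by $\xi^1,\dots,\xi^N$ and are treated as vectors in $\R^d$. A product of the form $m^sX$ with $m=X=0$ is read as $0$, also when $s<0$. We denote the norm of $L^s(\Omega)$ by $\|\cdot\|_s$.

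\begin{enumerate}[label=(A\arabic*),ref=\textup{(A\arabic*)}]
\item\label{A1} (stationarity) The group $\R^d$ acts on a probability space $(\Omega,\mathcal F,\Prb)$ by $\Prb$-preserving maps $\theta_x$. The action is jointly measurable and ergodic.
\item\label{A2} (structure) The map $a:\Omega\times\R^{N\times d}\to\R^{N\times d}$ is measurable, and $a(\omega,\cdot)\in\M(\Lambda)$ for all $\omega$.
\end{enumerate}

The realization of a random variable $f$ is the function $x\mapsto f(\theta_x\omega)$. In particular, the coefficient in \eqref{eq:pde} is $a(\theta_x\omega,\xi)$. A random vector in $L^p(\Omega;\R^d)$ is \emph{potential} if almost all of its realizations are gradients of functions in $W^{1,p}_\loc(\R^d)$. A random vector in $L^{p'}(\Omega;\R^d)$ is \emph{solenoidal} if almost all of its realizations are divergence free. Constant vectors have both properties. For random matrices, these terms apply row by row.

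\begin{theorem}\label{thm:standard}
Assume \ref{A1}--\ref{A2}.
\begin{enumerate}
\item If $Z$ is potential and $Y$ is solenoidal, then
\begin{equation}\label{eq:divcurl}
\E[Z\cdot Y]=\E Z\cdot\E Y.
\end{equation}
\item For every $\xi\in\R^{N\times d}$ there is a unique potential random matrix $F_\xi$ such that $\E F_\xi=\xi$ and $\sigma_\xi=a(\cdot,F_\xi)$ is solenoidal.
\end{enumerate}
\end{theorem}

This is classical, see \cite[Chapters 7 and 15]{JKO94} and \cite[Chapter 3]{Pan97}. A short proof is recalled in Section~\ref{sec:proofs}. The realization of $F_\xi$ is $\xi+\nabla\phi_\xi$, and the homogenized operator is
\[
\bar a(\xi)=\E\,\sigma_\xi.
\]

\subsection{Ellipticity}\label{sec:ellipticity}

For $j\ne k$ in $\{1,\dots,d\}$ and $\eps>0$, consider the shear
\[
Sx=x+\eps x_ke_j,\qquad x\in\R^d.
\]
We require constants $\eps_0>0$, $K$ and $(K_r)_{1\le r<\infty}$ such that the following holds for all $j\ne k$ and $\eps\in(0,\eps_0]$. The objects $S_*$, $U$ and $h$ below may depend on $j$, $k$ and $\eps$.

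\begin{enumerate}[label=(B\arabic*),ref=\textup{(B\arabic*)}]
\item\label{B1} (shear of the environment) There is a $\Prb$-preserving map $S_*:\Omega\to\Omega$ such that $S_*\theta_x=\theta_{Sx}S_*$ for all $x\in\R^d$.
\item\label{B2} (local adjustment) There is a bounded random vector $U$ in $\R^d$ whose realizations are Lipschitz with constant $K\eps$. We set
\[
T\omega=\theta_{U(\omega)}S_*\omega.
\]
\item\label{B3} (closeness) There is a random variable $h\ge0$, with $\|h\|_r\le K_r\eps$ for all $r<\infty$, such that almost surely
\[
|a(T\omega,\eta)-a(\omega,\eta)|\le h(\omega)(\mu+|\eta|)^{p-1}\quad\text{for all }\eta\in\R^{N\times d}.
\]
\end{enumerate}

In most of our examples $U=0$. A nonzero $U$ makes it possible to follow the discontinuities of the coefficient. Note that the law of $a$ itself is not assumed to be invariant under any linear map.

In this section and in Section~\ref{sec:proofs}, the constants $c,C>0$ depend only on $d$, $N$, $p$, $\Lambda$, $K$ and $K_r$, for a single exponent $r$ determined by $d,N,p,\Lambda$. They may change from line to line.

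\begin{theorem}\label{thm:main}
Under \ref{A1}--\ref{A2} and \ref{B1}--\ref{B3}, we have $\bar a\in\M(\bar\Lambda)$ with $\bar\Lambda\le C$.
\end{theorem}

We deduce this from the following statement about the linearized weight.

\begin{theorem}\label{thm:weight}
Assume \ref{A1}--\ref{A2} and \ref{B1}--\ref{B3}. Let $\xi\in\R^{N\times d}$ satisfy $M:=\mu+|\xi|>0$.
\begin{enumerate}
\item If $p\ge2$, then for every potential random vector $Z$,
\begin{equation}\label{eq:weight1}
\E\big[(\mu+|F_\xi|)^{p-2}|Z|^2\big]\ge cM^{p-2}|\E Z|^2.
\end{equation}
\item If $p\le2$, then for every solenoidal random vector $Y$,
\begin{equation}\label{eq:weight2}
\E\big[(\mu+|F_\xi|)^{2-p}|Y|^2\big]\ge cM^{2-p}|\E Y|^2.
\end{equation}
\end{enumerate}
\end{theorem}

Two lemmas are needed, and both are proved in Section~\ref{sec:proofs}. The first collects standard bounds. The second is the only place where \ref{B1}--\ref{B3} are used.

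\begin{lemma}\label{lem:apriori}
Assume \ref{A1}--\ref{A2}. There is $q=q(d,N,p,\Lambda)>p$ such that
\begin{align}
\|\mu+|F_\xi|\|_q&\le C(\mu+|\xi|)&&\text{for all }\xi,\label{eq:meyers}\\
|\bar a(\xi)|&\ge c(\mu+|\xi|)^{p-1}&&\text{if }|\xi|\ge\mu.\label{eq:fluxlower}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:test}
Assume \ref{A1}--\ref{A2} and \ref{B1}--\ref{B3}. Fix $\xi$ and $j\ne k$, and let $M=\mu+|\xi|$. For all small $\eps>0$ there are a potential random matrix $G_\eps$, a solenoidal random matrix $Q_\eps$ and a random variable $m_\eps\ge0$ with the following properties. Both $G_\eps$ and $Q_\eps$ vanish on $\{m_\eps=0\}$, and
\begin{gather}
\E\,G_\eps^\alpha=\xi^\alpha_j\,e_k,\qquad \E\,Q_\eps^\alpha=-\bar a(\xi)^\alpha_k\,e_j,\qquad\alpha=1,\dots,N,\label{eq:means}\\
\E\big[m_\eps^{p-2}|G_\eps|^2\big]+\E\big[m_\eps^{2-p}|Q_\eps|^2\big]\le CM^p,\label{eq:energy}\\
m_\eps\to\mu+2|F_\xi|\quad\text{in }L^p(\Omega)\text{ as }\eps\to0.\label{eq:mconv}
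\end{gather}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
For $p=2$, both claims are Jensen's inequality. If $|\xi|\le\mu$, then $\mu+|F_\xi|\ge M/2$, and the claims again follow from Jensen's inequality. We therefore assume that $p\ne2$ and $|\xi|>\mu$, and we write $F=F_\xi$.

\smallskip
\emph{The case $p>2$.} Let
\[
z=\E Z,\qquad I=M^{p/2}\,\E\big[(\mu+|F|)^{p-2}|Z|^2\big]^{1/2}.
\]
Choose $\alpha$ and $k$ that maximize $|\bar a(\xi)^\alpha_k|$, and put $s=\bar a(\xi)^\alpha$. By \eqref{eq:fluxlower}, we have $|s_k|\ge cM^{p-1}$.

For $j\ne k$, apply Lemma~\ref{lem:test}. By \eqref{eq:divcurl}, \eqref{eq:means}, the Cauchy--Schwarz inequality and \eqref{eq:energy},
\[
|s_kz_j|=\big|\E[Z\cdot Q_\eps^\alpha]\big|\le CM^{p/2}\,\E\big[m_\eps^{p-2}|Z|^2\big]^{1/2}.
\]
By \eqref{eq:mconv}, $m_\eps^{p-2}$ converges to $(\mu+2|F|)^{p-2}$ in $L^{p/(p-2)}$, and $|Z|^2$ belongs to the dual space $L^{p/2}$. Letting $\eps\to0$ gives
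\[
|s_kz_j|\le CI,\qquad j\ne k.
\]
The remaining direction is controlled by the flux itself. Since $|\sigma_\xi|\le\Lambda(\mu+|F|)^{p-1}$, the identity \eqref{eq:divcurl} and the bound \eqref{eq:meyers} give
\[
|s\cdot z|=\big|\E[Z\cdot\sigma_\xi^\alpha]\big|\le\Lambda\,\E\big[(\mu+|F|)^{p/2}(\mu+|F|)^{(p-2)/2}|Z|\big]\le CI.
\]
As $|s_j|\le|s_k|$ for all $j$, we get $|s_kz_k|\le|s\cdot z|+\sum_{j\ne k}|s_kz_j|\le CI$. Thus $M^{p-1}|z|\le CI$, which is \eqref{eq:weight1}.

\smallskip
\emph{The case $p<2$.} Let
\[
y=\E Y,\qquad I=M^{p/2}\,\E\big[(\mu+|F|)^{2-p}|Y|^2\big]^{1/2}.
\]
Choose $\alpha$ and $j$ that maximize $|\xi^\alpha_j|$, so that $|\xi^\alpha_j|\ge cM$. For $k\ne j$, Lemma~\ref{lem:test} and \eqref{eq:divcurl} give
\[
|\xi^\alpha_jy_k|=\big|\E[G_\eps^\alpha\cdot Y]\big|\le CM^{p/2}\,\E\big[m_\eps^{2-p}|Y|^2\big]^{1/2}.
\]
Now $m_\eps^{2-p}$ converges in $L^{p/(2-p)}$, and $|Y|^2$ belongs to the dual space $L^{p'/2}$. Hence $|\xi_j^\alpha y_k|\le CI$ for $k\ne j$. In addition,
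\[
|\xi^\alpha\cdot y|=\big|\E[F^\alpha\cdot Y]\big|\le\E\big[(\mu+|F|)^{p/2}(\mu+|F|)^{(2-p)/2}|Y|\big]\le CI.
\]
As in the first case, these bounds imply $M|y|\le CI$, which is \eqref{eq:weight2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $F_0=0$, so $\bar a(0)=0$. Let $\xi\ne\eta$ with $|\xi|\ge|\eta|$. Then $M=\mu+|\xi|$ satisfies $M\le\mu+|\xi|+|\eta|\le2M$. Set
\[
n=\mu+|F_\xi|+|F_\eta|,\qquad D=\E\big[n^{p-2}|F_\xi-F_\eta|^2\big],\qquad\tau=\bar a(\xi)-\bar a(\eta).
\]
By \eqref{eq:meyers}, $\|n\|_p\le CM$. By \eqref{eq:divcurl} and \eqref{eq:mon},
\begin{equation}\label{eq:D}
\Lambda^{-1}D\le\E[(\sigma_\xi-\sigma_\eta)\cdot(F_\xi-F_\eta)]=\tau\cdot(\xi-\eta)\le|\tau||\xi-\eta|.
\end{equation}
It therefore suffices to prove that
\begin{equation}\label{eq:two}
M^{p-2}|\xi-\eta|^2\le CD\qquad\text{and}\qquad M^{2-p}|\tau|^2\le CD.
\end{equation}
Indeed, together with \eqref{eq:D}, the first bound gives \eqref{eq:mon} for $\bar a$, and the second gives \eqref{eq:lip} for $\bar a$.

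Let $p\ge2$. Since $n^{p-2}\ge(\mu+|F_\xi|)^{p-2}$, the first bound follows from \eqref{eq:weight1} applied to the rows of $F_\xi-F_\eta$. For the second, \eqref{eq:lip} and the Cauchy--Schwarz inequality give
\[
|\tau|^2\le\Lambda^2\,\E\big[n^{p-2}|F_\xi-F_\eta|\big]^2\le\Lambda^2\,\E[n^{p-2}]\,D\le CM^{p-2}D.
\]

Let $p<2$. The first bound follows from
\[
|\xi-\eta|^2\le\big(\E|F_\xi-F_\eta|\big)^2\le\E[n^{2-p}]\,D\le CM^{2-p}D.
\]
For the second, we apply \eqref{eq:weight2} to the rows of $\sigma_\xi-\sigma_\eta$ and then use \eqref{eq:lip}:
\[
cM^{2-p}|\tau|^2\le\E\big[n^{2-p}|\sigma_\xi-\sigma_\eta|^2\big]\le\Lambda^2D.
\]
This proves \eqref{eq:two}.
\end{proof}

\begin{remark}
Only the lower bound in the case $p>2$ and the upper bound in the case $p<2$ use Theorem~\ref{thm:weight}. The other two estimates are the known ones, see \cite{WXZ18,CG23,KS25}.
\end{remark}

\begin{remark}
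If $a(\omega,\cdot)$ has a convex potential, then so does $\bar a$. In that case Theorem~\ref{thm:main} says that, at almost every $\xi$, all eigenvalues of the Hessian of the homogenized energy are comparable to $(\mu+|\xi|)^{p-2}$.
\end{remark}

Theorem~\ref{thm:main} places the homogenized equation within the classical regularity theory.

\begin{corollary}\label{cor:holder}
Let $N=1$ and assume \ref{A1}--\ref{A2} and \ref{B1}--\ref{B3}. If $u\in W^{1,p}_\loc(O)$ is a weak solution of $\dv\bar a(\nabla u)=0$ in an open set $O\subset\R^d$, then $\nabla u$ is locally H\"older continuous in $O$.
\end{corollary}

For $\mu>0$, gradient regularity is obtained in \cite{KS25} from the weaker structure conditions. The corollary is of interest for $\mu=0$, where \cite[Theorem~1.1]{KS25} gives $\nabla u\in L^s_\loc$ for all $s<\infty$.

\section{Example I: Gaussian media}\label{sec:gauss}

We call $b:\R^\ell\times\R^{N\times d}\to\R^{N\times d}$ a \emph{Lipschitz family} if $b(z,\cdot)\in\M(\Lambda)$ for all $z$ and
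\begin{equation}\label{eq:family}
|b(z,\xi)-b(z',\xi)|\le\Lambda|z-z'|(\mu+|\xi|)^{p-1}\quad\text{for all }z,z',\xi.
\end{equation}
For instance, let $\beta$ be a Lipschitz function with values in a compact subset of $(0,\infty)$. Then, for large $\Lambda$, the map $b(z,\xi)=\beta(z)|\xi|^{p-2}\xi$ is a Lipschitz family with $\mu=0$. For $p\ge2$, the map $b(z,\xi)=\beta(z)(1+|\xi|^{p-2})\xi$ is a Lipschitz family with $\mu=1$.

Let $\Omega$ be the space of $\R^n$-valued tempered distributions on $\R^d$. Let $\Prb$ be the law of white noise $W$, and set $\theta_x\omega=\omega(\cdot+x)$. Given $\kappa\in L^2(\R^d;\R^{n\times n})$, define
\[
X=\int\kappa(y)\,W(dy).
\]
The realizations of $X$ form a centered stationary Gaussian field. We make two assumptions.

\begin{enumerate}[label=(C\arabic*),ref=\textup{(C\arabic*)}]
\item\label{C1} For all $j\ne k$, the distribution $x_k\partial_j\kappa$ belongs to $L^2$.
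\item\label{C2} We have $a(\omega,\xi)=b(V(\omega),\xi)$, where $b$ is a Lipschitz family and either
\[
V=B(X)\qquad\text{or}\qquad V(\omega)=\int\chi(y)B(X(\theta_y\omega))\,dy.
\]
Here $B:\R^n\to\R^\ell$ is Lipschitz and $\chi\in C^1_c(\R^d)$.
\end{enumerate}

The second form of $V$ is the one used in \cite{CG23}. Condition \ref{C1} is a regularity requirement that is not made there, but it does not require integrable correlations.

\begin{theorem}\label{thm:gauss}
Conditions \ref{C1}--\ref{C2} imply \ref{A1}--\ref{A2} and \ref{B1}--\ref{B3}. Hence all results of Section~\ref{sec:general} apply.
\end{theorem}

\begin{example}
Every $\kappa\in C^1_c$ satisfies \ref{C1}. This gives anisotropic fields with finite range of dependence.
\end{example}

\begin{example}
Consider a scalar field with spectral density $f$, and take $\hat\kappa=\sqrt f$, up to normalization. Then \ref{C1} means that $t_j\partial_k\sqrt{f(t)}\in L^2(dt)$ for $j\ne k$. This holds for
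\[
f(t)=g(t/|t|)\,|t|^{-\gamma}(1+|t|^2)^{-\nu},\qquad0\le\gamma<d<\gamma+2\nu,
\]
where $g$ is any smooth, even, positive function on the sphere, because $|t||\nabla\sqrt f|\le C\sqrt f$. The family includes the exponential and Mat\'ern covariances, and for $\gamma>0$ it consists of fields with nonintegrable covariance.
\end{example}

\section{Example II: Poissonian media}\label{sec:poisson}

Let $(x_i)$ be a Poisson process of constant positive intensity on $\R^d$ with independent, identically distributed marks. We take $\Omega$ to be the set of locally finite marked configurations with distinct points. The map $\theta_x$ subtracts $x$ from every point and leaves the marks unchanged.

\begin{example}[shot noise]\label{ex:shot}
The marks are functions $\varphi_i:\R^d\to\R^\ell$ that are supported in the ball $B_R$ and have Lipschitz constant at most $R$, for a fixed $R<\infty$. Let $b$ be a Lipschitz family, and set
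\[
V(\omega)=\sum_i\varphi_i(-x_i),\qquad a(\omega,\xi)=b(V(\omega),\xi).
\]
The realization of $V$ is $x\mapsto\sum_i\varphi_i(x-x_i)$.
\end{example}

\begin{example}[two-phase composite]\label{ex:incl}
The marks are compact sets $C_i\subset\overline{B_{1/4}}$ with an arbitrary law. For example, they may be parallel cubes or needles. Define
\[
\ell_i=\min\Big\{1,\ \inf_{i'\ne i}|x_i-x_{i'}|\Big\},\qquad\mathcal I(\omega)=\bigcup_i(x_i+\ell_iC_i).
\]
Given $a_0,a_1\in\M(\Lambda)$, set $a(\omega,\cdot)=a_1$ if $0\in\mathcal I(\omega)$, and $a(\omega,\cdot)=a_0$ otherwise. Thus $a_1$ acts in the inclusions and $a_0$ in the surrounding matrix.
\end{example}

\begin{theorem}\label{thm:poisson}
Examples~\ref{ex:shot} and~\ref{ex:incl} satisfy \ref{A1}--\ref{A2} and \ref{B1}--\ref{B3}. Hence all results of Section~\ref{sec:general} apply. In Example~\ref{ex:incl}, the constant $\bar\Lambda$ depends only on $d,N,p,\Lambda$.
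\end{theorem}

\section{Proofs of the results of Section~\ref{sec:general}}\label{sec:proofs}

Throughout this section, $\rho\in C_c^\infty(B_1)$ is a probability density and $\rho_t=t^{-d}\rho(\cdot/t)$.

\subsection{Proof of Theorem~\ref{thm:standard}}

For $\psi\in C_c^\infty(\R^d)$, write $(\psi\star f)(\omega)=\int\psi(x)f(\theta_x\omega)\,dx$. For $0<s<t$ we have $\rho_s-\rho_t=\dv\Psi$, where $\Psi(x)=\int_s^tx\rho_v(x)\,dv/v$ is smooth and compactly supported. Since $Z$ is potential, $(\partial_l\Psi_l)\star Z_i=(\partial_i\Psi_l)\star Z_l$ for all $i,l$. By stationarity,
\[
\E\big[((\rho_s-\rho_t)\star Z)\cdot Y\big]=\sum_l\E\Big[Z_l\int\nabla\Psi_l(x)\cdot Y(\theta_{-x}\omega)\,dx\Big].
\]
The right side vanishes because $Y$ is solenoidal. In $L^p(\Omega)$, we have $\rho_s\star Z\to Z$ as $s\to0$, and $\rho_t\star Z\to\E Z$ as $t\to\infty$ by the mean ergodic theorem. This proves \eqref{eq:divcurl}.

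The potential random matrices with mean zero form a closed subspace $\mathcal V$ of $L^p(\Omega;\R^{N\times d})$. The map $Z\mapsto a(\cdot,\xi+Z)$ induces a continuous, coercive and strictly monotone operator from $\mathcal V$ to its dual. By the Browder--Minty theorem, there is $F_\xi\in\xi+\mathcal V$ such that $\E[\sigma_\xi\cdot Z]=0$ for all $Z\in\mathcal V$. Testing with rows of the form $(\nabla\psi)\star f$, with $f$ bounded, shows that $\sigma_\xi$ is solenoidal. Uniqueness follows from \eqref{eq:divcurl} and \eqref{eq:mon}. \qed

\subsection{Proof of Lemma~\ref{lem:apriori}}

Write $F=F_\xi$. Taking one argument equal to $0$ in \eqref{eq:mon} and \eqref{eq:lip} gives
\begin{equation}\label{eq:growth}
a(\omega,\eta)\cdot\eta\ge\frac{(\mu+|\eta|)^p-(2\mu)^p}{4\Lambda},\qquad|a(\omega,\eta)|\le\Lambda(\mu+|\eta|)^{p-1}.
\end{equation}
By \eqref{eq:divcurl}, $\E[\sigma_\xi\cdot F]=\bar a(\xi)\cdot\xi$. Hence
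\[
\|\mu+|F|\|_p^p\le C\mu^p+C\|\mu+|F|\|_p^{p-1}|\xi|,
\]
and so $\|\mu+|F|\|_p\le C(\mu+|\xi|)$.

We now use the Meyers estimate, which follows from the Caccioppoli inequality and Gehring's lemma \cite{ME75}, \cite[Chapter~6]{Giu03}. It states that there are $q>p$ and $C$, depending only on $d,N,p,\Lambda$, with the following property. If a Carath\'eodory field $a$ satisfies the bounds \eqref{eq:growth} and $u\in W^{1,p}_\loc(\R^d;\R^N)$ solves $\dv a(x,\nabla u)=0$, then
\[
\Big(\fint_{B_R}(\mu+|\nabla u|)^q\Big)^{1/q}\le C\Big(\fint_{B_{2R}}(\mu+|\nabla u|)^p\Big)^{1/p}\quad\text{for all }R>0.
\]
We apply this to the realizations of $F$ and let $R\to\infty$. The ergodic theorem, which holds for all nonnegative random variables, gives $\|\mu+|F|\|_q\le C\|\mu+|F|\|_p$. This proves \eqref{eq:meyers}.

Next, let $|\xi|\ge\mu$. We may assume that $\xi\ne0$. On the event $\{|F|\ge|\xi|/2\}$ we have $|F|\le\mu+|F|\le3|F|$. By \eqref{eq:mon} and Jensen's inequality,
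\begin{align*}
\bar a(\xi)\cdot\xi&\ge\Lambda^{-1}\E\big[(\mu+|F|)^{p-2}|F|^2\big]\ge c\,\E\big[|F|^p;\,|F|\ge|\xi|/2\big]\\
&\ge c\big(\E|F|^p-2^{-p}|\xi|^p\big)\ge c(1-2^{-p})|\xi|^p.
\end{align*}
This proves \eqref{eq:fluxlower}. \qed

\subsection{Transport of stationary fields}

Fix $j\ne k$ and $\eps\le\min\{\eps_0,1/(2K+2)\}$. Define
\[
\Phi_\omega(x)=Sx+U(\theta_x\omega).
\]
The map $\Phi_\omega-\mathrm{id}$ has Lipschitz constant at most $(K+1)\eps\le1/2$. So $\Phi_\omega$ is an orientation preserving bi-Lipschitz bijection of $\R^d$. By \ref{B1},
\begin{equation}\label{eq:intertwine}
T\theta_x\omega=\theta_{\Phi_\omega(x)}S_*\omega.
\end{equation}

Let $\Gamma(\omega)=D\Phi_\omega(0)$ if this derivative exists, and $\Gamma(\omega)=S$ otherwise. Let $J=\det\Gamma$. Since $\Phi_\omega(x+y)=Sx+\Phi_{\theta_x\omega}(y)$, we have $D\Phi_\omega(x)=\Gamma(\theta_x\omega)$ for almost every $x$. Moreover,
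\begin{equation}\label{eq:Gamma}
|\Gamma-\mathrm{Id}|+|J\Gamma^{-1}-\mathrm{Id}|\le C\eps,\qquad J\ge2^{-d},\qquad\E\Gamma=S.
\end{equation}
The last identity holds because $U$ is bounded, so that the average of the gradient of its realization over $B_R$ is $O(1/R)$.

The next lemma is a stationary form of the usual change of variables for gradients and fluxes. Random changes of variables with stationary gradient appear in homogenization in \cite{BLL07}.

\begin{lemma}\label{lem:transport}
\begin{enumerate}
\item For every random variable $f\ge0$, we have $\E[J\,f\circ T]=\E f$.
\item Let $Z$ be a potential and $Y$ a solenoidal random vector. Then
\[
Z^\sharp=\Gamma^\top(Z\circ T)\qquad\text{and}\qquad Y^\flat=J\,\Gamma^{-1}(Y\circ T)
\]
are potential and solenoidal, respectively, and
\[
\E Z^\sharp=S^\top\E Z,\qquad\E Y^\flat=S^{-1}\E Y.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For the first part we may assume that $f$ is bounded. By \eqref{eq:intertwine} and a change of variables,
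\[
\int_{B_R}(J\,f\circ T)(\theta_x\omega)\,dx=\int_{\Phi_\omega(B_R)}f(\theta_yS_*\omega)\,dy.
\]
The bijection $S^{-1}\Phi_\omega$ moves points by at most $R_0=\sup|S^{-1}U|$. Hence, for $R>R_0$,
\[
SB_{R-R_0}\subset\Phi_\omega(B_R)\subset SB_{R+R_0}.
\]
Since $S_*$ preserves $\Prb$ and $\det S=1$, taking expectations gives
\[
|B_{R-R_0}|\,\E f\le|B_R|\,\E[J\,f\circ T]\le|B_{R+R_0}|\,\E f.
\]
It remains to let $R\to\infty$.

We turn to the second part. The first part and \eqref{eq:Gamma} show that $Z^\sharp\in L^p$ and $Y^\flat\in L^{p'}$. For almost every $\omega$, we have $Z(\theta_yS_*\omega)=\nabla u(y)$ for some $u\in W^{1,p}_\loc$. By \eqref{eq:intertwine} and the chain rule, the realization of $Z^\sharp$ is $\nabla(u\circ\Phi_\omega)$. Similarly, for $\psi\in C_c^\infty(\R^d)$ the function $\psi\circ\Phi_\omega^{-1}$ is Lipschitz and compactly supported, so
\[
\int Y^\flat(\theta_x\omega)\cdot\nabla\psi(x)\,dx=\int Y(\theta_yS_*\omega)\cdot\nabla(\psi\circ\Phi_\omega^{-1})(y)\,dy=0.
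\]
Thus $Z^\sharp$ is potential and $Y^\flat$ is solenoidal.

Finally, $Z^\sharp\cdot Y^\flat=J\,(Z\cdot Y)\circ T$. The first part and \eqref{eq:divcurl} therefore give
\[
\E Z^\sharp\cdot\E Y^\flat=\E Z\cdot\E Y.
\]
If $Z$ is a constant vector $z$, then $\E Z^\sharp=S^\top z$ by \eqref{eq:Gamma}. As $z$ is arbitrary, $\E Y^\flat=S^{-1}\E Y$ for every solenoidal $Y$. Taking $Y$ constant then gives $\E Z^\sharp=S^\top\E Z$ for every potential $Z$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:test}}

Write $F=F_\xi$, $\sigma=\sigma_\xi$ and $\tilde F=F\circ T$. Applying $\sharp$ and $\flat$ row by row, define
\[
G_\eps=\frac{F^\sharp-F}{\eps},\qquad Q_\eps=\frac{\sigma^\flat-\sigma}{\eps},\qquad m=m_\eps=\mu+|F|+|\tilde F|.
\]
Both $G_\eps$ and $Q_\eps$ vanish where $m=0$. By Lemma~\ref{lem:transport}, $G_\eps$ is potential and $Q_\eps$ is solenoidal. Since $S^\top v=v+\eps v_je_k$ and $S^{-1}v=v-\eps v_ke_j$, the same lemma gives \eqref{eq:means}. The two means in \eqref{eq:means} are orthogonal, because $j\ne k$. Hence \eqref{eq:divcurl} yields
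\begin{equation}\label{eq:orth}
\E\big[(F^\sharp-F)\cdot(\sigma^\flat-\sigma)\big]=0.
\end{equation}

We now bound the integrand from below. Put $H=\eps+h$ and $\Delta=|\tilde F-F|$, and decompose
\[
F^\sharp-F=(\tilde F-F)+R_1,\qquad\sigma^\flat-\sigma=\big(a(\omega,\tilde F)-a(\omega,F)\big)+R_2.
\]
By \eqref{eq:Gamma}, we have $|R_1|\le C\eps m$. Since $\sigma\circ T=a(T\omega,\tilde F)$, the bounds \eqref{eq:Gamma}, \eqref{eq:growth} and \ref{B3} give
\[
|R_2|\le|\sigma^\flat-\sigma\circ T|+|a(T\omega,\tilde F)-a(\omega,\tilde F)|\le CHm^{p-1}.
\]
Using \eqref{eq:mon}, \eqref{eq:lip} and Young's inequality, we obtain
\begin{align*}
(F^\sharp-F)\cdot(\sigma^\flat-\sigma)&\ge\Lambda^{-1}m^{p-2}\Delta^2-CHm^{p-1}\Delta-CH^2m^p\\
&\ge(2\Lambda)^{-1}m^{p-2}\Delta^2-CH^2m^p.
\end{align*}

Let $q$ be the exponent of Lemma~\ref{lem:apriori}, and define $r$ by $2/r+p/q=1$. By the first part of Lemma~\ref{lem:transport} and the bound $J\ge2^{-d}$, we have $\|\tilde F\|_q\le C\|F\|_q$. So $\|m\|_q\le CM$ by \eqref{eq:meyers}. Now \eqref{eq:orth} and H\"older's inequality give
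\begin{equation}\label{eq:key}
\E[m^{p-2}\Delta^2]\le C\,\E[H^2m^p]\le C\|H\|_r^2\|m\|_q^p\le C\eps^2M^p.
\end{equation}
The decompositions above also give
\[
\eps|G_\eps|\le\Delta+C\eps m,\qquad\eps|Q_\eps|\le\Lambda m^{p-2}\Delta+CHm^{p-1}.
\]
Therefore
\[
\eps^2\big(m^{p-2}|G_\eps|^2+m^{2-p}|Q_\eps|^2\big)\le C\big(m^{p-2}\Delta^2+H^2m^p\big),
\]
and \eqref{eq:energy} follows from \eqref{eq:key}.

Finally, since $\Delta\le m$, H\"older's inequality gives
\begin{equation}\label{eq:Lp}
\E\Delta^p\le
\begin{cases}
\E[m^{p-2}\Delta^2],&p\ge2,\\[2pt]
\E[m^{p-2}\Delta^2]^{p/2}\,\E[m^p]^{1-p/2},&p<2.
\end{cases}
\end{equation}
By \eqref{eq:key}, $\tilde F\to F$ in $L^p$ as $\eps\to0$. This proves \eqref{eq:mconv}. \qed

\subsection{Proof of Corollary~\ref{cor:holder}}

We use the following case of \cite[Theorem~1]{Tol84}. Let $A\in C^1(\R^d;\R^d)$ satisfy $A(0)=0$ and, for some $\nu\in[0,1]$,
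\begin{equation}\label{eq:tolk}
DA(\xi)z\cdot z\ge c(\nu+|\xi|)^{p-2}|z|^2,\qquad|DA(\xi)|\le C(\nu+|\xi|)^{p-2}.
\end{equation}
Let $v$ be a bounded weak solution of $\dv A(\nabla v)=0$ in a ball $B$. Then $v$ satisfies a $C^{1,\gamma}$ bound on each smaller concentric ball. The bound and the exponent $\gamma>0$ depend only on $d,p,c,C$, $\sup|v|$ and the two balls.

Since $\bar a$ need not be $C^1$, we approximate it. Rescaling $u$ and $\bar a$, we may assume that $\mu\le1/2$. By Theorem~\ref{thm:main}, $\bar a$ is continuous, is locally Lipschitz away from $0$, and satisfies \eqref{eq:tolk} almost everywhere with $\nu=\mu$. In particular, $\bar a\in W^{1,1}_\loc$. For $t\le1/2$, let
\[
A_t=\rho_t*\bar a-(\rho_t*\bar a)(0).
\]
As $p-2>-1$, the function $\rho_t*(\mu+|\cdot|)^{p-2}$ is comparable to $(\mu+t+|\cdot|)^{p-2}$, uniformly in $t$. Thus $A_t$ satisfies \eqref{eq:tolk} with $\nu=\mu+t$ and uniform constants.

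Fix a ball $B\Subset O$. The solution $u$ is bounded on $B$ by De Giorgi's estimate \cite[Chapter~7]{Giu03}. Let $u_t\in u+W^{1,p}_0(B)$ solve $\dv A_t(\nabla u_t)=0$. The functions $u_t$ are bounded in $W^{1,p}(B)$ by coercivity, and in $L^\infty(B)$ by the maximum principle. Hence they satisfy uniform interior $C^{1,\gamma}$ bounds. Testing both equations with $u_t-u$ gives
\[
\int_B\big(A_t(\nabla u_t)-A_t(\nabla u)\big)\cdot\nabla(u_t-u)=\int_B\big(\bar a(\nabla u)-A_t(\nabla u)\big)\cdot\nabla(u_t-u).
\]
By dominated convergence, $A_t(\nabla u)\to\bar a(\nabla u)$ in $L^{p'}(B)$, so the right side tends to $0$. Strong monotonicity of $A_t$ and the argument of \eqref{eq:Lp} then give $\nabla u_t\to\nabla u$ in $L^p(B)$. The $C^{1,\gamma}$ bounds pass to the limit. \qed

\section{Proof of Theorem~\ref{thm:gauss}}\label{sec:proof-gauss}

White noise is mixing under translations, which gives \ref{A1}. Condition \ref{A2} is part of \ref{C2}.

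Let $\eps\le1/2$ and define $S_*\omega=\omega\circ S^{-1}$. Since $\det S=1$, this map preserves the law of white noise. Also,
\[
(S_*\theta_x\omega)(y)=\omega(S^{-1}y+x)=(\theta_{Sx}S_*\omega)(y)
\]
in the sense of distributions. So \ref{B1} holds. We take $U=0$, so that \ref{B2} is trivial and $T=S_*$.

It remains to verify \ref{B3}. Almost surely, $X\circ S_*=\int\kappa(Sy)\,W(dy)$. The shears $S_tx=x+tx_ke_j$ form a volume preserving flow, and
\[
\kappa\circ S-\kappa=\int_0^\eps(x_k\partial_j\kappa)\circ S_t\,dt.
\]
Hence $\|\kappa\circ S-\kappa\|_{L^2}\le\eps\|x_k\partial_j\kappa\|_{L^2}$. As $X\circ S_*-X$ is a centered Gaussian vector, it follows from \ref{C1} that
\[
\|X\circ S_*-X\|_r\le C_r\eps\quad\text{for all }r<\infty.
\]

If $V=B(X)$, this gives $\|V\circ S_*-V\|_r\le C_r\eps$ directly. For the second form of $V$, the substitution $y\mapsto Sy$ and \ref{B1} give
\[
V(S_*\omega)=\int\chi(Sy)\,B\big(X(S_*\theta_y\omega)\big)\,dy.
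\]
By Minkowski's inequality and stationarity,
\[
\|V\circ S_*-V\|_r\le\|\chi\circ S-\chi\|_{L^1}\|B(X)\|_r+\|\chi\|_{L^1}\operatorname{Lip}(B)\,\|X\circ S_*-X\|_r\le C_r\eps.
\]
In both cases, \eqref{eq:family} shows that \ref{B3} holds with $h=\Lambda|V\circ S_*-V|$. \qed

\section{Proof of Theorem~\ref{thm:poisson}}\label{sec:proof-poisson}

Marked Poisson processes are mixing under translations, which gives \ref{A1}. Condition \ref{A2} holds by construction. Let $S_*$ move each point $x_i$ to $Sx_i$ and keep its mark. This map preserves $\Prb$ because $\det S=1$, and it satisfies $S_*\theta_x=\theta_{Sx}S_*$. So \ref{B1} holds. We take $\eps_0=1/14$ and note that
\begin{equation}\label{eq:shearbound}
|Sx-x|\le\eps|x|,\qquad x\in\R^d.
\end{equation}

\subsection{Example~\ref{ex:shot}}

We take $U=0$. If $|x_i|>2R$, then both $x_i$ and $Sx_i$ lie outside $\overline{B_R}$. Therefore
\[
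|V\circ S_*-V|\le\sum_i|\varphi_i(-Sx_i)-\varphi_i(-x_i)|\le2R^2\eps\,\#\{i:|x_i|\le2R\}.
\]
The last factor is a Poisson random variable, so all of its moments are finite. By \eqref{eq:family}, condition \ref{B3} holds with $h=\Lambda|V\circ S_*-V|$.

\subsection{Example~\ref{ex:incl}}

Let $\ell_i'$ be the analogue of $\ell_i$ for the configuration $S_*\omega$, and put $t_i=\ell_i'/\ell_i$. By \eqref{eq:shearbound}, we have $|t_i-1|\le\eps$. So the matrix $t_i\mathrm{Id}-S$ has operator norm at most $2\eps$.

Let $\zeta$ be the continuous function that equals $1$ on $[0,1/4]$, vanishes on $[1/2,\infty)$, and is affine in between. Define
\[
v_\omega(x)=\sum_i\zeta\Big(\frac{|x-x_i|}{\ell_i}\Big)(t_i\mathrm{Id}-S)(x-x_i),\qquad U(\omega)=v_\omega(0).
\]
Then $U(\theta_x\omega)=v_\omega(x)$. The $i$th summand vanishes outside the open ball with center $x_i$ and radius $\ell_i/2$. It is bounded by $\eps$ and has Lipschitz constant at most $2\eps(1+4\cdot\frac12)=6\eps$. These balls are disjoint, since $\ell_i/2+\ell_{i'}/2\le|x_i-x_{i'}|$, and they form a locally finite family. Hence $|U|\le\eps$, and \ref{B2} holds with $K=6$.

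The map $\Phi_\omega(x)=Sx+v_\omega(x)$ is a bijection of $\R^d$, because it differs from the identity by a map with Lipschitz constant at most $7\eps\le1/2$. For $|x-x_i|\le\ell_i/4$ we have
\[
\Phi_\omega(x)=Sx_i+t_i(x-x_i).
\]
So $\Phi_\omega$ maps $x_i+\ell_iC_i$ onto $Sx_i+\ell_i'C_i$ for every $i$, and thus maps $\mathcal I(\omega)$ onto $\mathcal I(S_*\omega)$. Since $\Phi_\omega(0)=U(\omega)$,
\[
0\in\mathcal I(\omega)\iff U(\omega)\in\mathcal I(S_*\omega)\iff0\in\mathcal I(T\omega).
\]
Therefore $a(T\omega,\cdot)=a(\omega,\cdot)$, and \ref{B3} holds with $h=0$. As $K=6$ and $K_r=0$, the constant $\bar\Lambda$ depends neither on the intensity nor on the law of the shapes. \qed

\end{document}
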